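\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cY}{\mathcal Y}
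\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}\newcommand{\1}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Un}{U}

\begin{document}

\title{Crossed products for singular actions:\\ existence of hosts and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A host for a singular action is a $C^*$-algebra whose representations are a class of covariant representations of the action. It replaces the missing crossed product. We prove a general existence theorem for hosts. If an amenable second countable locally compact group acts, with no continuity at all, on a unital nuclear $C^*$-algebra generated by countably many orbits, then every separable covariant representation is carried by a host, which can be chosen to be a separable AF algebra. Among connected Lie groups this property characterizes amenability. Under a spectrum condition it holds for every connected Lie group. For groups which are not locally compact we determine exactly which separable representations have a nuclear host. Assuming the continuum hypothesis, we also characterize the amenable Polish groups which have a full host algebra. The positive results rest on a norm version of hyperfiniteness: in an injective von Neumann algebra with separable predual, every finite set has a compression, by a projection close to the identity, which is close in operator norm to a finite dimensional subalgebra. The negative results come from a percolation argument.
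\end{abstract}

\tableofcontents

\section{Introduction}

An action $\alpha\colon G\to\Aut(\cA)$ of a topological group on a $C^*$-algebra is called \emph{singular} when it fails to be strongly continuous or $G$ fails to be locally compact. Bosonic dynamics and gauge symmetries are the standard examples. Such an action has no crossed product in the usual sense. Grundling and Neeb therefore proposed to look for a substitute (\cite{Gr05,GrN14,GrN18}). This is a $C^*$-algebra $\cC$ on which $\cA$ and $G$ act by multipliers, in such a way that each representation of $\cC$ produces a covariant representation and is determined by it. We call $\cC$ a \emph{host}, and say that it \emph{carries} these covariant representations. For $\cA=\C$ this is a host algebra of the group $G$. A host makes the structure theory of $C^*$-algebras available for all the representations it carries.

The central problem of the subject is existence. The crossed product hosts of \cite{GrN14} exist precisely for the \emph{cross representations}. Many of these are found in \cite{GrN18}, but the cross property already fails for the translation action on $C_b(\R)$, represented on $L^2(\R)$ (\cite[\S8.2]{GrN18}). For infinite dimensional Lie groups, hosts for semibounded representations were constructed in \cite{NSZ17}. Earlier constructions use an explicit inductive limit structure (\cite{SV75,GrN09,GrN13}). The problem of characterizing the groups with a \emph{full} host, i.e.\ one which carries all continuous representations, is posed in \cite[\S II]{GrN09}. The existence problem for actions heads the list of questions in \cite[\S9]{GrN18}.

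We show that the existence of hosts for actions is governed by amenability. Call an action \emph{countably generated} if countably many orbits generate $\cA$.

\begin{mthm}\label{thmA}
For a connected finite dimensional Lie group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $G$ is amenable.
\item[\rm(ii)] For every countably generated action of $G$ on a unital nuclear $C^*$-algebra, every covariant representation on a separable Hilbert space is carried by a separable AF host.
\item[\rm(iii)] For every countably generated action of $G$ on a unital commutative $C^*$-algebra, every covariant representation on a separable Hilbert space is carried by some host.
\end{itemize}
For covariant representations $(\pi,U)$ with $U$ semibounded, the conclusion of {\rm(ii)} holds for every such $G$.
\end{mthm}

No continuity of the actions is assumed. Our hosts differ in one respect from the crossed product hosts of \cite{GrN14}. Axiom (CP4) of that paper asks that the products $\cA\cdot C^*(G)$ generate $\cC$ in norm, and this forces the cross property. We only ask that they generate $M(\cC)$ in the strict topology. The other axioms and the correspondence of representations are unchanged (Remark~\ref{rem:CP}). For groups, our notion is exactly that of \cite{GrN14,GrN18}.

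The positive part of Theorem~\ref{thmA} is a case of a general criterion. Call a covariant representation $(\pi,U)$ \emph{tight} if the elements $x$ of $\cM:=(\pi(\cA)\cup U_G)''$ for which $g\mapsto U_gx$ is norm continuous are weakly dense in $\cM$. This is automatic if $G$ is locally compact.

\begin{mthm}\label{thmB}
Consider a countably generated action of a Polish group on a unital $C^*$-algebra, and a covariant representation on a separable Hilbert space. It is carried by a nuclear host if and only if it is tight and $\cM$ is injective. In this case it is carried by a separable AF host.
\end{mthm}

Tightness is necessary for any host. Hence a separable representation of an amenable Polish group has a host algebra if and only if it is tight. Under the continuum hypothesis (CH), our hosts can be assembled into full ones. Then an amenable Polish group has a full host algebra if and only if all its continuous unitary representations are tight. Only statements about full hosts use CH, and they are marked.

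These results come from a property of von Neumann algebras which seems to be of independent interest.

\begin{mthm}\label{thmC}
A von Neumann algebra $\cM$ with separable predual is injective if and only if the following holds. For every finite set $S\subseteq\cM$, every normal state $\omega$ and every $\eps>0$, there are a projection $p\in\cM$ and a finite dimensional $C^*$-subalgebra $\cF\subseteq\cM$ with unit $p$ such that
\[
\omega(\1-p)<\eps\qquad\text{and}\qquad \inf_{f\in\cF}\|pxp-f\|<\eps\quad\text{for all } x\in S.
\]
\end{mthm}

Connes' Theorem (\cite{Co76}) gives finite dimensional approximation in the strong topology. The noncommutative Egorov Theorem (\cite[\S II.4]{Ta}) then gives $\|pxp-pfp\|<\eps$, but the compressions $pfp$ no longer lie in a finite dimensional algebra. Restoring this property is the content of Theorem~\ref{thmC}. One cannot ask in addition that $p$ almost commutes with $S$ in norm, because the hyperfinite II$_1$ factor is not quasidiagonal (\cite{Oz26}).

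Section~\ref{sec:2} sets up a framework which covers groups and actions at the same time. Theorem~\ref{thmC} is proved in Section~\ref{sec:3}. In Section~\ref{sec:4} we iterate it to obtain a Lusin theorem for the strict topology, and from this the Existence Theorem~\ref{thm:exist}, which contains Theorem~\ref{thmB}. Section~\ref{sec:5} applies it to amenable groups and to spectrum conditions. In Section~\ref{sec:6} we construct representations with no host at all, which completes the proof of Theorem~\ref{thmA}.

\section{Basic concepts and notation}\label{sec:2}

Representations of $C^*$-algebras are non-degenerate. We write $\tilde\rho$ for the extension of a representation $\rho$ of $\cC$ to the multiplier algebra $M(\cC)$, and $\rho^{**}$ for its normal extension to $\cC^{**}$. The norm closed span of a set $S$ is $\br{S}$. On a von Neumann algebra, ``weak'' means $\sigma$-weak. The hyperfinite II$_1$ factor is denoted by $R$.

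We use the following facts freely (\cite{Co76}, \cite[Chs.~XV, XVI]{Ta}). Injectivity is equivalent to semidiscreteness. It passes to commutants, corners, ranges of conditional expectations and weak closures of increasing unions. For separable preduals it is equivalent to hyperfiniteness, and a direct integral is injective if and only if almost all fibers are. Nuclear $C^*$-algebras and connected finite dimensional Lie groups generate injective von Neumann algebras in every representation.

\begin{defn}\label{def:system}
(i) A \emph{singular system} consists of a unital $C^*$-algebra $\cB$ and countably many homomorphisms $u_i\colon G_i\to\Un(\cB)$ of Polish groups, such that $\cB$ is generated by the sets $u_i(G_i)$ together with a countable set. The $u_i$ need not be continuous. A representation $\pi$ of $\cB$ is \emph{regular} if all $\pi\circ u_i$ are strong operator continuous.

(ii) A \emph{host} is a $C^*$-algebra $\cC$ with a unital morphism $\eta\colon\cB\to M(\cC)$ such that:
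\begin{itemize}
\item[(H1)] $\tilde\rho\circ\eta$ is regular for every representation $\rho$ of $\cC$.
\item[(H2)] On each Hilbert space, the map $\rho\mapsto\tilde\rho\circ\eta$ is injective.
\end{itemize}
The host \emph{carries} the representations $\tilde\rho\circ\eta$. It is \emph{full} if it carries all regular representations.

(iii) For a regular representation $\pi$, put $\cM:=\pi(\cB)''$ and
\[
\cR_i:=\{x\in\cM\mid g\mapsto\pi(u_i(g))x\ \text{ is norm continuous on } G_i\}.
\]
This is a norm closed right ideal. We call $\pi$ \emph{tight} if every $\cR_i$ is weakly dense in $\cM$, and \emph{of injective type} if $\cM$ is injective.
\end{defn}

Both properties in (iii) pass to subrepresentations. If $G_i$ is locally compact, then $\cR_i$ contains the image of $L^1(G_i)$, so it is weakly dense.

We fix a separable unital $C^*$-subalgebra $\cB_0\subseteq\cB$ which contains the countable set from (i) and the image of a dense subgroup of each $G_i$. A regular representation $\pi$ is determined by its restriction to $\cB_0$, and $\pi(\cB_0)''=\pi(\cB)''$. So cyclic regular representations act on separable spaces, and up to equivalence there are at most $2^{\aleph_0}$ of them.

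\begin{ex}
(a) For a Polish group $G$, take $\cB=C^*(G_d)$, where $G_d$ is the underlying discrete group. The hosts are then the host algebras of $G$. A direct limit of a sequence of finite dimensional Lie groups $G_n$ is treated in the same way, using all the $G_n$.

(b) For a countably generated action of a Polish group $G$ on a unital $C^*$-algebra $\cA$, take $\cB=\cA\rtimes_\alpha G_d$. Its regular representations are the covariant representations $(\pi,U)$.
\end{ex}

The next lemma is essentially known (cf.\ \cite{Gr05,Me17}).

\begin{lem}\label{lem:host}
Let $\eta\colon\cB\to M(\cC)$ be a unital morphism.
\begin{itemize}
\item[\rm(a)] {\rm(H1)} holds if and only if all maps $g\mapsto\eta(u_i(g))c$, $c\in\cC$, are norm continuous.
\item[\rm(b)] {\rm(H2)} holds if and only if $\eta(\cB)$ is weakly dense in $\cC^{**}$. In this case the unit ball of $\eta(\cB)$ is strictly dense in that of $M(\cC)$.
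\end{itemize}
\end{lem}

\begin{proof}
(a) Norm continuity clearly implies (H1). Conversely, (H1) says that these orbit maps are continuous for the weak topology of the Banach space $\cC$. Hence each orbit lies in a separable subspace, and preimages of closed balls are closed. By Baire's Theorem, for each $\eps>0$ some non-empty open subset of $G_i$ has an image of diameter at most $\eps$. Since $G_i$ acts by isometries, this set can be translated to a neighborhood of any point.

(b) Assume (H2) and let $\rho$ be the universal representation. If a unitary $v$ commutes with $\tilde\rho(\eta(\cB))$, then $\Ad v\circ\rho=\rho$. Thus $\tilde\rho(\eta(\cB))''=\rho(\cC)''=\cC^{**}$. The converse follows from normality of the maps $\rho^{**}$. The strictly continuous functionals on $M(\cC)$ are the elements of $\cC^*$ (\cite{Ta70}), so the last claim follows from the Kaplansky and Hahn--Banach Theorems.
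\end{proof}

By (b), a host determines a central projection $z(\cC)\in\cB^{**}$ with $\cC^{**}\cong z(\cC)\cB^{**}$, and it carries $\pi$ if and only if $\pi^{**}(z(\cC))=\1$. We call hosts \emph{disjoint} if these projections are orthogonal. By the lemma, the $c_0$-direct sum of pairwise disjoint hosts $\cC_j$ is a host, with central projection $\sum_jz(\cC_j)$.

\begin{rem}\label{rem:CP}
Every crossed product host is a host (\cite[Thm.~4.5]{GrN14}). Conversely, let $\cC$ be a host for an action of a locally compact group. By Lemma~\ref{lem:host}(a), the action of $G$ on $\cC$ integrates to a non-degenerate morphism $C^*(G)\to M(\cC)$. So the axioms (CP1)--(CP3) of \cite{GrN14} hold, and Lemma~\ref{lem:host}(b) takes the place of (CP4).
\end{rem}

\section{Norm approximation in injective von Neumann algebras}\label{sec:3}

In this section we prove Theorem~\ref{thmC}. If its condition holds, then the maps $x\mapsto E_\cF(pxp)$, with $E_\cF$ a normal conditional expectation onto $\cF$, show that $\cM$ is semidiscrete. For the converse, let $\cM$ be injective. We may assume that $\omega$ is faithful, and that $S$ consists of selfadjoint contractions and contains $\1$.

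Each $x\in S$ agrees, outside a small region, with an element $f_x$ of a finite dimensional algebra. Removing this region would destroy the algebra. Instead we construct an operator $v$ which moves the region to a place where $x$ looks like $f_x$, so that $v^*xv\approx f_x$ in norm. The gluing is in the spirit of Berg's technique (\cite{Be75}) and of property (SI) of Matui and Sato (\cite{MS12}).

\subsection{Three lemmas}

\begin{lem}\label{lem:polar}
Let $\cF_0\subseteq\cM$ be a finite dimensional $C^*$-subalgebra with unit $e$, and let $f_x\in\cF_0$ for $x\in S$, with $f_\1=e$. Suppose that $v=ve\in\cM$ satisfies $\|v^*xv-f_x\|\le\delta<1$ for $x\in S$. Then the range projection $p$ of $v$ is equivalent to $e$, and it is the unit of a finite dimensional $C^*$-subalgebra $\cF$ with $\dist(pxp,\cF)\le4\delta$ for $x\in S$.
\end{lem}

\begin{proof}
In the polar decomposition $v=w|v|$ we have $w^*w=e$, $ww^*=p$ and $\|w-v\|\le\delta$. Hence $\|w^*xw-f_x\|\le\delta(2+\delta)+\delta\le4\delta$. Put $\cF:=w\cF_0w^*$.
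\end{proof}

\begin{lem}\label{lem:cutoff}
Let $\cJ$ be a closed ideal of a unital $C^*$-algebra $\cE$, and let $\delta>0$. Given finitely many pairs $x,f\in\cE$ with $x-f\in\cJ$, and finitely many $j\in\cJ$, there is a positive contraction $k\in\cJ$ such that, with $c:=(\1-k^2)^{1/2}$,
\[
\|cxc+kfk-f\|<\delta\qquad\text{and}\qquad\|cj\|<\delta .
\]
\end{lem}

\begin{proof}
Let $k^2$ run through a quasicentral approximate identity of $\cJ$ (\cite{AP77,Ar77}). Then $k$ and $c$ asymptotically commute with $f$, and $\|cy\|\to0$ for every $y\in\cJ$.
\end{proof}

Every finite dimensional $C^*$-algebra is spanned by a finite group of its unitaries.

\begin{lem}\label{lem:sat}
Let $\cF\subseteq\cM$ be a finite dimensional $C^*$-subalgebra with unit $e$, spanned by the finite group $K\subseteq\Un(\cF)$. For $0\le y\in e\cM e$ and $\delta>0$, there is a projection $q\le e$ commuting with $\cF$ such that
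\[
\|qyq\|\le\delta\qquad\text{and}\qquad e-q\le\delta^{-1}\sum_{u\in K}uyu^*.
\]
\end{lem}

\begin{proof}
The sum dominates $y$ and commutes with $\cF$. Let $q$ be its spectral projection in $e\cM e$ for $[0,\delta]$.
\end{proof}

\subsection{Factors of type III}

Let $\cM$ be an injective factor of type III. We first show that there are unital full matrix subalgebras $\cF_n$ and unital completely positive (u.c.p.) maps $\psi_n\colon\cM\to\cF_n$ with
\begin{equation}\label{eq:psi}
\psi_n(x)\to x\quad\text{strongly for } x\in S.
\end{equation}
By semidiscreteness, $\id_\cM$ is a pointwise weak limit of u.c.p.\ maps factoring through u.c.p.\ maps $\varphi\colon M_d(\C)\to\cM$. By \cite{Co76,EW76}, an increasing union of unital full matrix subalgebras is weakly dense in $\cM$. Kaplansky's Theorem, applied to the Choi matrix of $\varphi$, gives a bounded sequence of completely positive maps $\varphi_l$ into these subalgebras which converges pointwise strongly to $\varphi$. With $t_l:=\max(\varphi_l(\1),\1)^{-1/2}$, the maps
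\[
t_l\varphi_l(\cdot)t_l+\tr(\cdot)\big(\1-t_l\varphi_l(\1)t_l\big)
\]
are unital and have the same limit. Here $\tr$ is the normalized trace. So $\id_\cM$ is a pointwise weak limit of u.c.p.\ maps into full matrix subalgebras. By the Schwarz inequality the convergence is pointwise strong, which gives \eqref{eq:psi}.

We now use \cite[Prop.~1.7]{KP00}: a nuclear u.c.p.\ map of a unital purely infinite simple $C^*$-algebra into itself is a pointwise norm limit of maps $x\mapsto s^*xs$ with $s$ an isometry. This applies to $\cM$ and $\psi_n$. The type III factor $\cF_n'\cap\cM$ contains a sequence of isometries $s_l$ with orthogonal ranges, and replacing $s$ by $ss_l$ does not spoil the approximation. So we find isometries $w_n\in\cM$ with
\[
\|w_n^*xw_n-\psi_n(x)\|<1/n\quad\text{for } x\in S,\qquad \omega(w_nw_n^*)<1/n.
\]

Let $\cE$ be the $C^*$-algebra of bounded strong-$*$ convergent sequences in $\cM$, and $\cJ$ the ideal of those with limit $0$. Apply Lemma~\ref{lem:cutoff} to the pairs $(x)_n$, $(\psi_n(x))_n$ and to the elements $(xw_nw_n^*)_n\in\cJ$, for $x\in S$. With the resulting sequences $(k_n)$ and $(c_n)$, put
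\[
v_n:=c_n+w_nk_n.
\]
Since $\|c_nxw_n\|<\delta$, expansion of the product gives $\|v_n^*xv_n-\psi_n(x)\|\le3\delta+1/n$. Moreover $v_n\to\1$ strongly, so the range projections of the $v_n$ also converge strongly to $\1$. For small $\delta$ and large $n$, Lemma~\ref{lem:polar} proves Theorem~\ref{thmC} for $\cM$.

\subsection{The hyperfinite \texorpdfstring{II$_1$}{II1} factor}

Let $\cM=R$. It suffices to take for $\omega$ the trace $\tau$. There are now no proper isometries. We split $\cM$ into $m+1$ copies, give up one of them, and move the bad regions of the other $m$ into it. Fix $m\in\N$ and $0<\delta<1/3$.

\medskip\noindent
\emph{Step 1: Making the bad region uniformly small.}
Let $\cF_n$ be an increasing sequence of unital full matrix subalgebras with weakly dense union, and let $E_n$ be the trace preserving conditional expectations. Put
\[
d_n:=\sum_{x\in S}E_n\big((x-E_n(x))^2\big),\qquad \theta_n:=\tau(d_n)^{1/2}+1/n,\qquad r_n:=\chi_{[0,\theta_n]}(d_n)\in\cF_n.
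\]
Then $\theta_n\to0$ and $\tau(\1-r_n)\le\theta_n$. Consider
\[
\cJ:=\Big\{(j_n)\in\prod_nr_n\cM r_n\ \Big|\ \|E_n(j_n^*j_n+j_nj_n^*)\|\to0\Big\}.
\]
This is the intersection of a closed left ideal with its adjoint, hence a $C^*$-algebra. As $E_n$ is an $\cF_n$-bimodule map, $\cJ$ is an ideal of $\cE:=\cJ+\prod_nr_n\cF_nr_n$. For $x\in S$, the sequence $j_n:=r_n(x-E_n(x))r_n$ lies in $\cJ$, because $E_n(j_n^2)\le r_nd_nr_n\le\theta_n$.

Apply Lemma~\ref{lem:cutoff} to the pairs $(r_nxr_n)_n$, $(r_nE_n(x)r_n)_n$, and fix a large $n$. We obtain a projection $r$ with $\tau(\1-r)<\delta$ and a decomposition $r\cM r=\cF\otimes\cN$, where $\cF$ is a full matrix algebra and $\cN\cong R$. We also obtain a positive contraction $k\in r\cM r$ such that
\begin{equation}\label{eq:step1}
\|c\bar xc+kf_xk-f_x\|<\delta\quad\text{for } x\in S,\qquad \|E(k^2)\|^{1/2}<\frac{\delta}{4m}.
\end{equation}
Here $c:=(r-k^2)^{1/2}$, $\bar x:=rxr$, $f_x:=E(\bar x)$, and $E:=\id_\cF\otimes\tau_\cN$.

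\medskip\noindent
\emph{Step 2: Moving it in the ultrapower.}
Let $\cN^\cU$ be the tracial ultrapower for a free ultrafilter $\cU$ on $\N$, and extend $E$ to $\cF\otimes\cN^\cU$. Write $\cN$ as an infinite tensor product of copies of $M_{m+1}(\C)$. The sequence of tensor factors defines a copy of $M_{m+1}(\C)$ in $\cN^\cU$ which commutes with $\cN$. Let $e_{ij}$, $0\le i,j\le m$, be its matrix units. Then
\[
\cN^\cU=\cQ\otimes M_{m+1}(\C),\qquad\cN\subseteq\cQ\cong R^\cU.
\]
By Popa's Theorem (\cite{Po95}), for every von Neumann subalgebra of $R^\cU$ with separable predual there is a Haar unitary in $R^\cU$ which is free from it. Choose a Haar unitary $g\in\cQ$ free from $\cN$, and then a Haar unitary $u\in\cQ$ free from $\cP:=W^*(\cN,g)$. We claim that
\begin{equation}\label{eq:free}
\|k(u^*yu-E(y))k\|\le4\|E(k^2)\|^{1/2}\quad\text{for } y\in\cF\otimes\cP,\ \|y\|\le1.
\end{equation}

The algebras $\cP$ and $\cP_2:=u^*\cP u$ are free. On $L^2(W^*(\cP,\cP_2))$, let $\Pi$ be the projection onto the closed span of the reduced words whose first letter lies in $\cP_2$. Then $\Pi b\Pi=\tau_\cQ(b)\Pi$ for $b\in\cP$, and $\Pi^\perp b\Pi^\perp=\tau_\cQ(b)\Pi^\perp$ for $b\in\cP_2$. After tensoring with $\cF$, the first relation gives $\|k\Pi\|^2=\|E(k^2)\|$. The second shows that $y':=u^*yu-E(y)$ equals $\Pi y'+\Pi^\perp y'\Pi$. Hence $\|ky'k\|\le2\|y'\|\,\|k\Pi\|$, which is \eqref{eq:free}.

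Now put
\[
e:=\sum_{i=1}^me_{ii},\qquad v:=\sum_{i=1}^m\big(c\otimes e_{ii}+g^iuk\otimes e_{0i}\big).
\]
Then $v=ve$ and
\[
v^*\bar xv=\sum_{i=1}^mc\bar xc\otimes e_{ii}+\sum_{i,j=1}^mku^*(g^{-i}\bar xg^j)uk\otimes e_{ij}.
\]
By freeness of $g$, the element $E(g^{-i}\bar xg^j)$ equals $f_x$ for $i=j$ and vanishes otherwise. So \eqref{eq:step1} and \eqref{eq:free} give
\[
\|v^*\bar xv-f_xe\|\le\delta+m\cdot\frac\delta m=2\delta\quad\text{for } x\in S.
\]

\medskip\noindent
\emph{Step 3: Returning to $\cM$.}
Represent $e$ by projections $e_l\in\cN$ of normalized trace $m/(m+1)$, and $v$ by a bounded sequence $v_l=v_le_l\in r\cM r$. Truncating the selfadjoint element $v_l^*\bar xv_l-f_xe_l$ at $\pm2\delta$ leaves a selfadjoint remainder $j_{x,l}\in e_l\cM e_l$ with $\lim_{l\to\cU}\tau(j_{x,l}^2)=0$.

Apply Lemma~\ref{lem:sat} to $\cF e_l$, to $y=\sum_xj_{x,l}^2$ and to $\delta^2$. The group $K$ can be taken of fixed size. So for a suitable $l$ we get a projection $q\le e_l$ commuting with $\cF$, with $\tau(e_l-q)<\delta$ and $\|j_{x,l}q\|\le\delta$. Then
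\[
\|(v_lq)^*x(v_lq)-f_xq\|\le3\delta\quad\text{for } x\in S,\qquad\tau(q)\ge(1-\delta)\frac m{m+1}-\delta.
\]
For small $\delta$ and large $m$, Lemma~\ref{lem:polar} with $\cF_0=\cF q$ proves Theorem~\ref{thmC} for $R$.

\subsection{The general case}

For a factor of type I, take $p$ of finite rank. For a factor of type II$_\infty$, first compress by a finite projection close to $\1$. The corner is isomorphic to $R$. Thus Theorem~\ref{thmC} holds for all factors.

In general, let $\cM=\int^\oplus\cM_t\,d\nu(t)$ be the central decomposition, where $\nu$ is the restriction of $\omega$ to the center, and write $\omega=\int\omega_t\,d\nu(t)$ and $x=(x_t)$. By a \emph{pattern} we mean a finite direct sum $\cF$ of matrix algebras, together with elements $(f_x)_{x\in S}$ of $\cF$ with entries in $\Q+i\Q$. There are countably many patterns. For almost every $t$, the factor case gives a pattern and a $*$-homomorphism $\iota_t\colon\cF\to\cM_t$ such that
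\[
\omega_t(\1-\iota_t(\1))<\eps/2,\qquad\|\iota_t(\1)x_t\iota_t(\1)-\iota_t(f_x)\|<\eps/2\quad\text{for } x\in S.
\]
These are Borel conditions on $t$, the pattern, and the images of the matrix units in the strong-$*$ topology. By the Jankov--von Neumann Selection Theorem, the choice can be made measurably. Keep finitely many patterns which together occur on a set of measure greater than $1-\eps/2$. For each of them, integrate $\iota_t$ over the set where it occurs. The direct sum of the resulting algebras is as required. This proves Theorem~\ref{thmC}.\hfill$\square$

\medskip
We shall need a relative version.

\begin{cor}\label{cor:rel}
Let $\cM$ be injective with separable predual, and let $\cF_0\subseteq\cM$ be a finite dimensional $C^*$-subalgebra containing $\1$. Then in Theorem~\ref{thmC} we may require that $p$ commutes with $\cF_0$ and that $\cF_0p\subseteq\cF$.
\end{cor}

\begin{proof}
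First let $\cF_0$ be abelian, with minimal projections $e_a$, which we include in $S$. Theorem~\ref{thmC} gives algebras $\cF_n$ with units $p_n\to\1$ strongly and $\dist(p_nxp_n,\cF_n)\to0$ for $x\in S$. Choose selfadjoint $g_{a,n}\in\cF_n$ with $\|p_ne_ap_n-g_{a,n}\|\to0$. Then $g_{a,n}\to e_a$ strongly. For fixed $0<\delta<1$, the projections $q_{a,n}:=\chi_{[1-\delta,\infty)}(g_{a,n})$ converge strongly to $e_a$, and $\limsup_n\|(\1-e_a)q_{a,n}\|^2\le\delta$. Letting $\delta$ tend to $0$ slowly, we obtain projections $q_{a,n}\in\cF_n$ with
\[
q_{a,n}\to e_a\ \text{ strongly},\qquad\|(\1-e_a)q_{a,n}\|\to0.
\]
For different $a$ they are asymptotically orthogonal in norm. After a perturbation in $\cF_n$ tending to $0$ in norm, they are orthogonal.

Put $q_n:=\sum_aq_{a,n}$, and let $w_n$ be the polar part of $\sum_ae_aq_{a,n}$. Then $\|w_n-q_n\|\to0$, and for large $n$ we have $w_n^*w_n=q_n$ and $e_aw_n=w_nq_{a,n}$. So $p:=w_nw_n^*$ and $\cF:=w_n\cF_nw_n^*$ are as required for large $n$.

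In general, let $e^a_{ij}$ be matrix units of $\cF_0$ and put $e:=\sum_ae^a_{11}$. Apply the abelian case in $e\cM e$ to the projections $e^a_{11}$ and the elements $e^a_{1i}xe^b_{j1}$, $x\in S$. If this yields $p_1$ and $\cF_1$ with sufficient accuracy, take
\[
p:=\sum_{a,i}e^a_{i1}p_1e^a_{1i},\qquad\cF:=\sum_{a,b,i,j}e^a_{i1}\cF_1e^b_{1j}.\qedhere
\]
\end{proof}

\section{Existence of hosts}\label{sec:4}

\subsection{A Lusin theorem for the strict topology}

\begin{thm}\label{thm:lusin}
Let $\cM$ be an injective von Neumann algebra with separable predual, and $\cA\subseteq\cM$ a weakly dense separable unital $C^*$-subalgebra. Let $\cY_1,\cY_2,\ldots$ be bounded subsets of $\cM$, each with $0$ in its strong closure. For every normal state $\omega$ and $\eps>0$, there is a projection $p\in\cM$ with $\omega(\1-p)\le\eps$ such that:
\begin{itemize}
\item[\rm(a)] $\br{p\cA p}$ and $\cC:=\br{\cA p\cA}$ are separable AF algebras.
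\item[\rm(b)] The image of $\cA$ in $M(\cC)$ is weakly dense in $\cC^{**}$.
\item[\rm(c)] Each $\cY_j$ contains a sequence $(y_{j,n})_n$ with $\|y_{j,n}c\|\to0$ for all $c\in\cC$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\1\in S_1\subseteq S_2\subseteq\cdots$ be finite sets whose union is dense in the unit ball of $\cA$. Starting with $\cF_0=\C\1$, we construct finite dimensional $C^*$-subalgebras $\cF_n$ with decreasing units $p_n$, and fix matrix units in each of them. At step $n$ we also choose $y_{j,n}\in\cY_j$ for $j\le n$, and a contraction $a_{f,n}\in\cA$ for each matrix unit $f$ of $\cF_0,\ldots,\cF_{n-1}$. We require, for all these $j$, $f$ and all $b\in S_n$:
\begin{itemize}
\item[(1)] $p_n$ commutes with $\cF_{n-1}$, $\ \cF_{n-1}p_n\subseteq\cF_n$, and $\omega(p_{n-1}-p_n)\le2^{-n}\eps$.
\item[(2)] $\dist(p_nbp_n,\cF_n)\le1/n$.
\item[(3)] $\|(a_{f,n}-fp_{n-1})bp_n\|\le1/n$ and $\|y_{j,n}bp_n\|\le1/n$.
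\end{itemize}

Suppose that step $n-1$ is complete. Let $t$ run through the elements $a_{f,n}-fp_{n-1}$ and $y_{j,n}$, which are still to be chosen, and put
\[
y:=\sum_t\sum_{b\in S_n}p_{n-1}b^*t^*tbp_{n-1}.
\]
By Kaplansky's Theorem and the hypothesis on the $\cY_j$, we can make $y$ as weakly small as we like. For a suitable choice, Lemma~\ref{lem:sat} thus gives a projection $q\le p_{n-1}$ commuting with $\cF_{n-1}$, with $\omega(p_{n-1}-q)\le2^{-n-1}\eps$ and all $\|tbq\|\le1/n$. Now apply Corollary~\ref{cor:rel} to $q\cM q$, $\cF_{n-1}q$ and $qS_nq$. This gives $p_n\le q$ and $\cF_n$ satisfying (1)--(3).

Let $p:=\inf_np_n$. By (1), $\omega(\1-p)\le\eps$, the projection $p$ commutes with every $\cF_n$, and the algebras $\cF_np$ increase. The closure $\cD$ of their union is an AF algebra with unit $p$. For $b\in S_n$, pick $f_b\in\cF_n$ with $\|p_nbp_n-f_b\|\le1/n$. Then both $p_nbp$ and $pbp$ are within $1/n$ of $f_bp$. Hence
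\[
p\cA p\subseteq\cD\qquad\text{and}\qquad\|p_nbp-pbp\|\to0\quad\text{for } b\in\cA.
\]
Together with (3), this gives for every matrix unit $f$
\begin{equation}\label{eq:strict}
\|(a_{f,n}-fp)bp\|\to0\quad\text{for all } b\in\cA.
\end{equation}

Taking $b=\1$, we see that $\cD\subseteq\br{\cA p}$ and $\cD=\br{p\cA p}$. So $\cC=\br{\cA\cD\cA}$ is a separable $C^*$-algebra with full corner $p\cC p=\cD$. It is stably isomorphic to $\cD$ (\cite{Br77}), hence AF. This proves (a).

By \eqref{eq:strict} for $f=\1$, we have $a_{\1,n}c\to pc$ for all $c\in\cC$. Thus $a_{\1,n}\to p$ strongly in $\cC^{**}$. The weak closure of the image of $\cA$ therefore contains $p$, hence $\cC$. This proves (b), and (c) follows from (3).
\end{proof}

\subsection{The Existence Theorem}

Fix a singular system. We say that a host $\cC$ \emph{lies in} a representation $\pi$ if $\cC\subseteq\pi(\cB)''$ and $\eta(b)c=\pi(b)c$ for $b\in\cB$, $c\in\cC$. Such a host carries the subrepresentation of $\pi$ on $\br{\cC\cH}$.

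\begin{lem}\label{lem:extend}
Let $\pi$ be a non-zero tight representation of injective type on a separable Hilbert space. Let $(\cC_j,\eta_j)$ be countably many separable hosts with $\pi^{**}(z(\cC_j))=0$. Then there is a non-zero separable AF host which lies in $\pi$ and is disjoint from every $\cC_j$.
\end{lem}

\begin{proof}
Let $\omega$ be a faithful normal state of $\cM:=\pi(\cB)''$, and let $h_j\in\cC_j$ be strictly positive. Take a net of contractions $b_\lambda\in\cB$ converging strongly to $z(\cC_j)$ in $\cB^{**}$. Then $\pi(b_\lambda)\to0$ strongly, and $\eta_j(b_\lambda)h_j\to h_j$ in the weak topology of the Banach space $\cC_j$. Passing to convex combinations, we find contractions $b_{j,l}\in\cB$ with
\[
\|\eta_j(b_{j,l})h_j-h_j\|\le1/l,\qquad\omega(\pi(b_{j,l}^*b_{j,l}))\le1/l.
\]
The weakly dense closed right ideal $\cR_i$ has a left approximate identity of positive contractions, and this converges strongly to $\1$. So we may apply Theorem~\ref{thm:lusin} to $\cA=\pi(\cB_0)$, to $\eps=1/2$ and to the countably many sets
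\[
\{\1-e\mid e\in\cR_i,\ 0\le e\le\1\}\qquad\text{and}\qquad\{\pi(b_{j,l})\mid l\ge N\}.
\]
Let $\cC\ne\{0\}$ be the resulting AF algebra.

The first family of sets gives $\cC\subseteq\cR_i$ for all $i$. So $g\mapsto\pi(u_i(g))c$ is norm continuous for $c\in\cC$. It takes values in $\cC$ on a dense subgroup, hence everywhere. Thus $\pi(\cB)$ acts on $\cC$ by multipliers, and $\cC$ is a host by Lemma~\ref{lem:host}.

Let $h\in\cC$ be strictly positive and fix $j$. The second family gives indices $l_N\ge N$ with $\|\pi(b_{j,l_N})h\|\le1/N$. The sequence $(b_{j,l_N})_N$ converges strongly to $0$ in every representation carried by $\cC$, and to $\1$ in every representation carried by $\cC_j$. So the two hosts are disjoint.
\end{proof}

\begin{thm}[Existence Theorem]\label{thm:exist}
For every singular system the following assertions hold:
\begin{itemize}
\item[\rm(a)] Every representation carried by a host is tight.
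\item[\rm(b)] For a regular representation $\pi$ on a separable Hilbert space, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\pi$ is carried by a separable AF host which lies in $\pi$.
\item[\rm(ii)] $\pi$ is carried by a nuclear host.
\item[\rm(iii)] $\pi$ is tight and of injective type.
\end{itemize}
\item[\rm(c)] Any family of at most $\aleph_1$ representations satisfying the conditions in {\rm(b)} is carried by a single host. It is a $c_0$-direct sum of separable AF hosts, each lying in a member of the family.
\end{itemize}
\end{thm}

\begin{proof}
If $\pi=\tilde\rho\circ\eta$, then Lemma~\ref{lem:host} gives $\rho(\cC)''=\pi(\cB)''$ and $\rho(\cC)\subseteq\cR_i$. This proves (a) and (ii)$\Rightarrow$(iii). The implication (i)$\Rightarrow$(ii) is clear.

Assume (iii), and let a countable family of pairwise disjoint separable hosts be given. By Zorn's Lemma, enlarge it by a maximal set of non-zero separable AF hosts lying in $\pi$, subject to pairwise disjointness. The added hosts give non-zero orthogonal projections $\pi^{**}(z(\cC))$ on a separable space. So the enlarged family $(\cC_j)$ is still countable. If $z:=\1-\sum_j\pi^{**}(z(\cC_j))$ were non-zero, then Lemma~\ref{lem:extend}, applied to the subrepresentation on $z\cH$, would contradict maximality. Hence $\bigoplus_j\cC_j$ carries $\pi$.

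Starting with the empty family we get (i). The direct sum lies in $\pi$ because its summands have orthogonal supports. For (c), index the representations by countable ordinals and perform the enlargement once for each, taking unions at limit stages. The family of hosts is countable at every stage.
\end{proof}

\begin{cor}[CH]\label{cor:CH}
Every singular system has a host which carries exactly its tight representations of injective type. If all regular representations are of injective type, then a full host exists if and only if all of them are tight.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:exist}(c) to the cyclic tight representations of injective type, of which there are at most $2^{\aleph_0}=\aleph_1$. The resulting host carries all their direct sums. Being nuclear, it carries only tight representations of injective type. The second claim now follows from Theorem~\ref{thm:exist}(a).
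\end{proof}

\section{Amenable groups and spectrum conditions}\label{sec:5}

We recall some terminology from \cite[\S6]{GrN18}. Let $G$ be a connected finite dimensional Lie group, and $C\subseteq\mathfrak g^*$ a closed convex $\Ad^*(G)$-invariant set containing no affine line. A unitary representation is \emph{$C$-spectral} if its momentum set lies in $C$. It is \emph{semibounded} if it is $C$-spectral for some such $C$. The $C$-spectral representations are those which annihilate a certain closed ideal $\cI_C$ of $C^*(G)$ (\cite[\S6.2]{GrN18}).

\begin{prop}\label{prop:inj}
Let $(\pi,U)$ be a covariant representation of an action of a Polish group $G$ on $\cA$, on a separable Hilbert space. Suppose that $\cN:=\pi(\cA)''$ is injective. Then $\cM:=(\pi(\cA)\cup U_G)''$ is injective in each of the following cases:
\begin{itemize}
\item[\rm(a)] $G$ is amenable.
\item[\rm(b)] $G$ is a connected finite dimensional Lie group and $U$ is semibounded.
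\end{itemize}
\end{prop}

\begin{proof}
(a) For $T\in\cN'$ and a normal functional $\varphi$, left translation acts norm continuously on the bounded function $g\mapsto\varphi(U_gTU_g^*)$. Applying a left invariant mean to these functions defines a conditional expectation of $\cN'$ onto $\cM'$. So $\cM'$ and $\cM$ are injective.

(b) We use the Non-abelian Borchers--Arveson Theorem (\cite[\S7.3]{GrN18}). It asserts that a semibounded representation which normalizes $\cN$ satisfies $U_G\subseteq\Un(\cN)\Un(\cN')$. If $\cN$ is a factor, it further provides a central extension $\hat G$ of $G$ by $\T$, which is a Lie group, and continuous representations $\hat U\colon\hat G\to\Un(\cN)$ and $\hat V\colon\hat G\to\Un(\cN')$ whose product is the lift of $U$.

If $\cN$ is a factor, then $\cM$ is thus generated by the commuting algebras $\cN$ and $\hat V(\hat G)''$. Since $\hat G$ is connected, both are hyperfinite, and hence so is $\cM$. In general $U_G$ commutes with the center of $\cN$, and we disintegrate over this center. Almost every fiber of $\cN$ is an injective factor, normalized by the corresponding fiber of $U$. If $U$ annihilates $\cI_C$, then so do almost all its fibers. So almost every fiber of $\cM$ is injective.
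\end{proof}

\begin{thm}\label{thm:actions}
Let $\alpha$ be a countably generated action of a second countable locally compact group $G$ on a unital nuclear $C^*$-algebra $\cA$.
\begin{itemize}
\item[\rm(a)] If $G$ is amenable, then every covariant representation on a separable Hilbert space is carried by a separable AF host. Under CH, there is a full host.
\item[\rm(b)] If $G$ is a connected Lie group, then every $C$-spectral covariant representation on a separable Hilbert space is carried by a separable AF host which carries only $C$-spectral representations. Under CH, there is a host which carries exactly the $C$-spectral covariant representations.
\end{itemize}
\end{thm}

\begin{proof}
The separable representations in question are tight because $G$ is locally compact, and of injective type by Proposition~\ref{prop:inj}. Apply Theorem~\ref{thm:exist}(b) to a single one, or Theorem~\ref{thm:exist}(c) to all the cyclic ones. If a host lies in $(\pi,U)$, then $C^*(G)$ acts on it through the integrated form of $U$. In case (b) the ideal $\cI_C$ therefore acts as zero on each summand, so all carried representations are $C$-spectral.
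\end{proof}

For a single representation, the proof only uses that $\pi(\cA)''$ is injective. We now turn to groups which are not locally compact.

\begin{thm}\label{thm:groups}
\begin{itemize}
\item[\rm(a)] Let $G$ be an amenable Polish group. A continuous unitary representation on a separable Hilbert space is carried by a host algebra if and only if it is tight, and then it is carried by a separable AF algebra. Under CH, $G$ has a full host algebra if and only if all its continuous unitary representations are tight.
\item[\rm(b)] Let $G$ be the direct limit of a sequence of connected finite dimensional Lie groups. Every continuous unitary representation on a separable Hilbert space is carried by a separable AF host algebra. Under CH, $G$ has a full host algebra.
\end{itemize}
\end{thm}

\begin{proof}
In both cases every separable continuous representation is of injective type. In (a) this is Proposition~\ref{prop:inj}(a) with $\cA=\C$. In (b), the algebra $U_G''$ is the weak closure of an increasing union of injective algebras, and tightness with respect to the finite dimensional groups is automatic. Now apply Theorem~\ref{thm:exist} as before.
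\end{proof}

\begin{rem}
The countability hypothesis in Theorem~\ref{thmB} cannot be dropped. Let $\cA=R$ and $\alpha_t=\Ad U_t$, where $U_t\in R$ has an unbounded generator. The image of a host for the identical representation would be a non-zero closed ideal of the simple $C^*$-algebra $R$. It would thus contain $\1$, and $U$ would be norm continuous.
\end{rem}

\section{Representations without a host}\label{sec:6}

\subsection{A percolation obstruction}

Let $\Gamma$ be an infinite group with Kazhdan's property (T), for instance $\mathrm{SL}_3(\Z)$ (\cite{BHV08}). Let $\F$ be a free group on a finite set $\Sigma$, with a surjection $\F\to\Gamma$, $f\mapsto\bar f$, which sends two of the free generators, $t_1$ and $t_2$, to $1$. Let $X:=\N^\Gamma$, with the product $\mu$ of copies of a probability measure of full support on $\N$. The group $\Gamma$ acts ergodically by $(\gamma x)_{\gamma'}=x_{\gamma^{-1}\gamma'}$, and $\F$ acts through $\Gamma$. Put
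\[
\cM_0:=L^\infty(X)\rtimes\F,
\]
with canonical unitaries $\lambda_f$, conditional expectation $E\colon\cM_0\to L^\infty(X)$ and trace $\tau$. A function or set is \emph{local} if it depends on finitely many coordinates of $X$. Let $Q_n$ be the indicator function of $\{x_1>n\}$.

\begin{prop}\label{prop:obstr}
There is no non-degenerate $C^*$-subalgebra $\cC_0\subseteq\cM_0$ with the following three properties:
\begin{itemize}
\item[\rm(a)] The unitaries $\lambda_s$, $s\in\Sigma$, are multipliers of $\cC_0$.
\item[\rm(b)] $\|Q_nc\|\to0$ for every $c\in\cC_0$.
\item[\rm(c)] For each positive contraction $h\in\cC_0$ and each $\eps>0$, there is a contraction $a\in\cM_0$ such that $E(a)$ is local and $\|(a-h)h\|\le\eps$.
\end{itemize}
\end{prop}

The use of property (T) in Step~2 below follows an idea of Lyons and Schramm (\cite{LS99}).

\begin{proof}
Suppose that $\cC_0$ exists. Statements about points of $X$ hold almost everywhere.

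\medskip\noindent
\emph{Step 1: Reduction to sets.}
For $y=\sum_fy_f\lambda_f\in\cM_0$, put
\[
\|y\|_x^2:=\sum_f|y_f(x)|^2=E(yy^*)(x)\le\|y\|^2.
\]
The $\lambda_{t_i}$ commute with $L^\infty(X)$, so conjugation by them just permutes the coefficients $y_f$. The conjugation action of $\langle t_1,t_2\rangle$ on $\F\setminus\{1\}$ has cyclic stabilizers. Its permutation representation is therefore weakly contained in the regular one, and has no almost invariant vectors. Hence there is a constant $\kappa\ge1$ with
\begin{equation}\label{eq:gap}
\|y-E(y)\|_x\le\kappa\max_{i=1,2}\|[\lambda_{t_i},y]\|.
\end{equation}

Let $0<\eps\le1/(300\kappa)$. By (a), a quasicentral approximate identity provides a positive contraction $h\in\cC_0$ with $\tau(\1-h)\le\eps$ and $\|[\lambda_s,h]\|\le\eps$ for $s\in\Sigma$. Choose $a$ as in (c), and put $\theta:=E(h)$ and $\beta:=\operatorname{Re}E(a)$. Then $|\theta(\bar sx)-\theta(x)|\le\eps$ for $s\in\Sigma$. We have
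\[
(E(a)-\theta)\theta=E\big((a-h)h\big)-E\big((a-h)(h-\theta)\big).
\]
So \eqref{eq:gap} and the Cauchy--Schwarz inequality give $\theta\,|\beta-\theta|\le\eps+2\kappa\eps\le1/100$. At each point, therefore, $\theta\le1/10$ or $|\beta-\theta|\le1/10$. Put
\[
Y:=\{\beta\ge1/2\},\qquad Z:=Y\cap\{\theta\ge2/5\}.
\]
The set $Y$ is local, $\theta\le1/10$ on $Y\setminus Z$, and $Z\supseteq\{\theta\ge3/5\}$. We conclude:
\begin{itemize}
\item[(1)] $\mu(X\setminus Z)\le3\eps$.
\item[(2)] If $s\in\Sigma$ and $x,\bar sx\in Y$, then both points or neither lie in $Z$.
\item[(3)] Each coordinate $x_\gamma$ is essentially bounded on $Z$.
\end{itemize}
For (3), note that $\lambda_fQ_n\lambda_f^*$ is the indicator function of $\{x_{\bar f}>n\}$. By (a) and (b), $\|\lambda_fQ_n\lambda_f^*\theta\|\le\|Q_n\lambda_f^*h\|\to0$.

\medskip\noindent
\emph{Step 2: A large cluster.}
Let $Y$ depend on the coordinates in the finite set $B$. Choose $N$ so large that
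\[
Y':=Y\cap\{x_\gamma\le N\text{ for all }\gamma\in B\}
\]
has measure at least $1-4\eps$. Then $Y'$ belongs to the $\Gamma$-invariant $\sigma$-algebra $\cT$ generated by the truncated coordinates $\min(x_\gamma,N+1)$.

For $x\in X$, form a graph on $\Gamma$ by joining $\gamma$ and $\bar s\gamma$, $s\in\Sigma$, whenever $\gamma x$ and $\bar s\gamma x$ both lie in $Y'$. Let $\cK(x)$ be the set of its components. Then $C\mapsto C\gamma^{-1}$ maps $\cK(x)$ onto $\cK(\gamma x)$. So $\Gamma$ acts unitarily on the space of $\cT$-measurable square integrable sections of $x\mapsto\ell^2(\cK(x))$.

Let $\xi(x)$ be the basis vector given by the component of $1$. If $x,\bar sx\in Y'$, then $(\bar s\xi)(\bar sx)=\xi(\bar sx)$. Hence $\|\bar s\xi-\xi\|^2\le16\eps$ for $s\in\Sigma$. By property (T), if $\eps$ was chosen small enough in terms of $\Gamma$ and $\Sigma$, the projection $\xi'$ of $\xi$ onto the invariant vectors satisfies $\|\xi'-\xi\|\le1/10$.

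By ergodicity, $\|\xi'(x)\|$ is a constant, at most $1$. So there is at most one component $C(x)$ on which $|\xi'(x)|>3/4$, and $C(\gamma x)=C(x)\gamma^{-1}$. The set
\[
W:=\{x\in Y'\mid C(x)\text{ exists and contains }1\}
\]
lies in $\cT$. By Chebyshev's inequality $\mu(W)\ge0.84-4\eps$, so $\mu(W\cap Z)>0$ by (1). Now consider the set of all $x$ for which $C(x)$ exists and $\gamma x\in Z$ for every $\gamma\in C(x)$. It is invariant, and by (2) it contains $W\cap Z$. It therefore has full measure. This shows that $W\subseteq Z$.

\medskip\noindent
\emph{Step 3: The contradiction.}
Almost every point has a coordinate exceeding $N$, so $\mu(W\cap\{x_\gamma>N\})>0$ for some $\gamma$. As $W\in\cT$ and $\mu$ is a product measure, we have for all $n\ge N$
\[
\mu(W\cap\{x_\gamma>n\})=\mu(W\cap\{x_\gamma>N\})\,\frac{\mu(\{x_\gamma>n\})}{\mu(\{x_\gamma>N\})}>0.
\]
This contradicts (3).
\end{proof}

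\begin{ex}\label{ex:circle}
Let $\cM_0$ act on $L^2(\cM_0)$, and define $U_t\in L^\infty(X)$ by $U_t(x):=t^{x_1}$ for $t\in\T$. The $*$-algebra generated by the $U_t$ and the $\lambda_f$ consists of finite sums $\sum c_f\lambda_f$ with local $c_f$. Suppose that this representation of the singular system with $G_1=\T$ had a host. By Lemma~\ref{lem:host}, its image would lie in $\cM_0$ and satisfy (a) and (c). It would also satisfy (b), since each of its elements $c$ is a norm limit of elements $U(k)c$ with $k$ a trigonometric polynomial. So there is no host. This can be read in two ways.

(a) Let $\cA$ be generated by the elements $U_t\lambda_fU_t^*$. Then $\Ad U$ is a countably generated circle action on $\cA$, with a positive covariant representation which has no host. So nuclearity cannot be omitted from either part of Theorem~\ref{thm:actions}.

(b) The group $\T^{(\Gamma)}\rtimes\F$, where $\T^{(\Gamma)}$ is the direct limit of the finite products of circles, has no full host algebra, with or without CH. Yet all its continuous representations are tight with respect to these circles.
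\end{ex}

\subsection{Actions of non-amenable groups}

\begin{thm}\label{thm:nonamen}
Let $G$ be a non-discrete second countable locally compact group with a discrete non-abelian free subgroup. Then $G$ has a countably generated action on a unital commutative $C^*$-algebra, with a covariant representation on a separable Hilbert space which is carried by no host.
\end{thm}

\begin{proof}
We induce the preceding situation to $G$. The commutator subgroup of the given free group contains free groups of every finite rank. So we may realize $\F$ as a discrete subgroup of $G$ on which the modular function $\Delta$ is trivial. We use a left Haar measure $|\cdot|$. Choose a relatively compact open identity neighborhood $O$ such that
\begin{equation}\label{eq:O}
OsO^{-1}\cap OfO^{-1}=\emptyset\quad\text{for } s\in\Sigma\cup\{1\},\ f\in\F\setminus\{s\}.
\end{equation}
In particular the sets $Of$ are disjoint. Since $G$ is not discrete, there are Borel functions $r_m\colon O\to\{\pm1\}$ which converge weakly to $0$ in $L^2(O)$.

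Define functions $w$ and $d$ on $G\times X$, vanishing outside $O\F\times X$, by
\[
w(yf,x):=r_{(\bar fx)_1}(y),\qquad d(yf,x):=\Delta(y)\qquad\text{for } y\in O,\ f\in\F.
\]
Let $\cA_0$ be the unital $*$-algebra generated by their left translates in the first variable, and let $\cA$ be its norm closure in $L^\infty(G\times X)$. Every $a\in\cA_0$ satisfies $a(zf,x)=a(z,\bar fx)$. For $z$ in a compact set, it depends on only finitely many coordinates of $x$. On $\cH:=L^2(G\times X)$, multiplication by $\cA$ and the left translations $U_g$ form a covariant representation.

Realize $\cM_0$ on $L^2(\F\times X)$ by
\[
(b\xi)(f,x)=b(\bar fx)\xi(f,x),\qquad(\lambda_{f'}\xi)(f,x)=\xi(f'^{-1}f,x).
\]
Define an isometry $V\colon L^2(\F\times X)\to\cH$ by $(V\xi)(yf,x):=|O|^{-1/2}\xi(f,x)$ for $y\in O$, and by zero elsewhere. Direct computation gives, for $a\in\cA_0$ and $g\in G$,
\begin{equation}\label{eq:compress}
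V^*aU_gV=\sum_{f\in\F}c_f\lambda_f,\qquad c_f(x)=\frac1{|O|}\int_Oa(y,x)\,\chi_O(g^{-1}yf)\,dy.
\end{equation}
The sum is finite and each $c_f$ is local. For $k\in L^1(G)$, the operator $U(k)$ has the integral kernel $k(zz'^{-1})\Delta(z')^{-1}$. So \eqref{eq:O} yields
\begin{equation}\label{eq:mult}
V\lambda_sV^*=|O|^{-1}\,w^2\,U(\chi_{OsO^{-1}})\,d\qquad\text{for } s\in\Sigma\cup\{1\}.
\end{equation}

Suppose that a host carries our representation, and let $\cC$ be its image on $\cH$. By Lemma~\ref{lem:host}(a), all $U(k)$ are multipliers of $\cC$. By \eqref{eq:mult}, so are $VV^*$ and the $V\lambda_sV^*$. Hence $\cC_0:=V^*\cC V$ is a non-degenerate $C^*$-algebra with $V\cC_0V^*\subseteq\cC$, and it has property (a) of Proposition~\ref{prop:obstr}. By Lemma~\ref{lem:host}(b), every contraction in $\cC$ is a strict limit of contractions in the span of $\cA_0U_G$. So \eqref{eq:compress} shows that $\cC_0\subseteq\cM_0$ and that (c) holds.

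To verify (b), let $c\in\cC_0$. Then $T:=wVcV^*\in\cC$ and $c=V^*wTV$. For $k\in C_c(G)$ this gives
\[
\|Q_nc\|\le\|U(k^*)wVQ_n\|\,\|T\|+\|U(k)T-T\|.
\]
The last term is arbitrarily small for suitable $k$. For fixed $k$ and $x$, the function $(U(k^*)wVQ_n\xi)(\cdot,x)$ is a sum over $f\in\F$. Its $f$-th term is $|O|^{-1/2}\xi(f,x)$ times the right translate by $f$ of some $k^**r_m$ with $m>n$, or is zero. The supports of these terms lie in the sets $Kf$ for a fixed compact $K$, and these sets have bounded overlap. Thus
\[
\|U(k^*)wVQ_n\|\le\mathrm{const}\cdot\sup_{m>n}\|k^**r_m\|_2.
\]
This tends to $0$, because convolution with $k^*$ is a compact operator from $L^2(O)$ to $L^2(G)$. So (b) holds, which contradicts Proposition~\ref{prop:obstr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The implication (i)$\Rightarrow$(ii) and the last assertion follow from Theorem~\ref{thm:actions}, and (ii)$\Rightarrow$(iii) is trivial. A non-amenable connected Lie group has a discrete non-abelian free subgroup (\cite{Ri67}). So (iii)$\Rightarrow$(i) follows from Theorem~\ref{thm:nonamen}.
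\end{proof}

\section{Conclusions and Discussion}

For countably generated singular systems we have determined which separable representations have a nuclear host. There are two conditions: tightness, which is automatic for locally compact groups, and injectivity, which is automatic for amenable groups acting on nuclear algebras. Neither the cross property nor continuity of the action is needed. For a non-amenable connected Lie group, hosts can fail to exist even when the algebra is commutative, and a spectrum condition restores them.

Several questions remain.
\begin{itemize}
\item Our hosts are not canonical, whereas a crossed product host in the sense of \cite{GrN14} is determined by the representations it carries. Which features of the Bratteli diagrams produced by Theorem~\ref{thm:lusin} depend only on the representation?
\item We have not characterized the representations of non-injective type which have a host. In particular, we do not know whether $\mathrm{Diff}(M)$ has a representation obstructed as in Proposition~\ref{prop:obstr}.
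\item Theorem~\ref{thm:nonamen} applies to the Poincar\'e group. Its positive energy representations are not semibounded, so Theorem~\ref{thm:actions}(b) does not cover them. It would be useful to know which further physical assumptions force them to be of injective type.
\end{itemize}

\end{document}
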